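# Universality Under Arbitrary Training in Binary Hypothesis Testing

Claude

*Autonomous unpublished manuscript*

## Abstract

We consider testing a known distribution against an unknown alternative from which a training sequence is available. For locally asymptotically normal models, Bell and Kochman found a test that is asymptotically minimax at all hardness levels at once. They assumed that the norming matrices of the training and test sequences are asymptotically proportional, and that a uniformly consistent, efficient estimator exists. We solve the problem without these assumptions. The answer depends only on the limiting eigenvalues $a_1,\dots,a_k\in[0,\infty]$ of the training information relative to the test information. We give the minimax error probability for all eigenvalues, under a testability condition that is also necessary. We then prove that a universal minimax test exists if and only if $a_1=\dots=a_k$. Finally, in the normal location problem with finite eigenvalues, we prove that if the significance level is required only on average over the training data, a universal minimax test exists only when the training is uninformative.

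## I. INTRODUCTION

A detector has to decide whether a test sequence was drawn with a known parameter $\theta_0$ or with an unknown parameter $\theta_1$. It also holds a training sequence drawn with $\theta_1$. The basic instance is the normal location problem (NLP), where $Y\sim\mathcal N_k(0,I)$ under $\mathcal H_0$, $Y\sim\mathcal N_k(\mu,I)$ under $\mathcal H_1$, and the training observation is $X\sim\mathcal N_k(\mu,I/\rho)$.

Bell and Kochman [1] bound the false-alarm probability for every value of $X$, and rank rules by their worst missed-detection probability over $\|\mu\|\ge d$. They show that one rule, which accepts when $Y$ lies in a ball around $-\rho X$, is best for all $d$. Such a rule is called *universal minimax* (UMM). Their main result [1, Theorem 2] gives an asymptotically UMM (AUMM) rule for locally asymptotically normal (LAN) models, under two assumptions:

- The norming matrices of the training and test sequences satisfy
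$$r_{n_X}r_n^{-1}\to\sqrt\rho\,I,\qquad 0\le\rho<\infty.\tag{1}$$
As they observe, this fails even for a linear trend in Gaussian noise [1, Example 7].
- Some estimator is efficient at $\theta_0$ and $r_n$-consistent uniformly over the whole parameter space.

This paper determines what happens without them.

### A. The Training Spectrum

Consider the eigenvalues of the information matrix of the training sequence relative to that of the test sequence. We call their limit $a\in[0,\infty]^k$ the *training spectrum*, and say that it is *flat* if its entries are equal. Condition (1) gives the flat spectrum $(\rho,\dots,\rho)$.

Our main result, Theorem 2, covers every spectrum. It gives the asymptotic minimax performance as a variational formula. It replaces the estimator assumption by a condition that is necessary and sufficient for this formula to hold. Under that condition, it shows that **an AUMM rule exists if and only if the spectrum is flat.**

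The main difficulty is the "only if" part, since without rotational symmetry the least favorable priors are not explicit. For a finite spectrum, we show that a universal rule would force solutions of different Helmholtz equations to share their level surfaces. These surfaces must then be spheres, and a Fourier argument shows that the spherical rule is not minimax. Spectra with infinite entries are treated by estimates at large $d$.

### B. Further Results

For a finite spectrum that is not flat, any given rule is minimax for at most countably many $d$. We also consider average significance level. It is argued informally in [1, Section VI-D] that no UMM rule exists under this criterion. Theorem 3 proves this for every finite nonzero spectrum.

### C. Related Work

The UMM criterion, the spherical rule and its optimality for flat finite spectra are due to [1]. The criterion refines the competitive minimax approach of [2]. Classification with training is studied in the exponential regime in [3], [4]. For a known null, Boroumand and Guillén i Fàbregas [5] attain the exponents of the likelihood-ratio test (LRT) and the order of its prefactors. Likelihood-free testing [6], [7] concerns sample complexity up to constant or logarithmic factors. The works [2]–[7] do not address exact minimaxity at all hardness levels.

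Tests calibrated conditionally on an auxiliary Gaussian statistic are standard in weak-instrument regression [8], where a general covariance also destroys invariance [9]. The idea behind Lemma 1 comes from the theory of isoparametric functions of Levi-Civita and Segre, see [10], and its use for the heat equation [11], [12]. Least favorable priors and the passage to a Gaussian limit are classical tools [13], [14]. The perturbation in Lemma 4 follows Stein's method of improving a rule by integration by parts [15].

### D. Paper Organization

Section II gives the definitions and Section III solves the NLP. Section IV contains the main result and examples. Section V treats average significance level. Most proofs are in the appendices.

## II. DEFINITIONS AND PRELIMINARIES

### A. Basic Notation

We write $x\cdot y$ for the inner product and $\rightsquigarrow$ for convergence in distribution. The standard normal density and tail are $\varphi$ and $Q$. The tail of the noncentral $\chi^2$ law with $k$ degrees of freedom and noncentrality $\lambda$ is $Q_{(k),\lambda}$. The significance level is $\alpha\in(0,1)$, and $z=Q^{-1}(\alpha)$. The letters $K,\delta$ denote positive constants that may change between lines.

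Let $\psi(\tau)=Ee^{\tau U_1}$, with $U$ uniform on the unit sphere of $\mathbb R^k$. On $[0,\infty)$, $\psi$ is strictly increasing and at most $e^\tau$. It equals $1+\tau^2/(2k)+O(\tau^4)$ near zero, and $\log\psi(\tau)\sim\tau$ at infinity.

We use two standard results.

- *Minimax theorem* [16]. If $f(x,y)$ is affine in each variable on a product of convex sets, the first set is compact, and $f$ is continuous in $x$, then $\min_x\sup_yf=\sup_y\min_xf$.
- *Le Cam's third lemma* [14, Chapter 6]. If $(T_n,dP_n'/dP_n)\rightsquigarrow(T,L)$ under $P_n$ and $EL=1$, then $E_{P'_n}f(T_n)\to E[f(T)L]$ for bounded continuous $f$.

### B. Discriminant Rules for a General Spectrum

Fix $a\in[0,\infty]^k$. Let $A$ be the diagonal matrix with entries $a_i$, where infinite entries are replaced by zero, and let $\mathcal S$ be its range. Write $\mu=v+b$, where $b$ is the part of $\mu$ in the coordinates with $a_i=\infty$.

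In the *NLP with spectrum $a$*, the training data consist of $b$ and of $S\sim\mathcal N_k(A\mu,A)$, independent of $Y$. Thus $\mu_i$ is observed with variance $1/a_i$. The problem of [1] has $A=\rho I$ and $S=\rho X$. We write $P_0,E_0$ for the law and expectation of $(S,Y)$ at $\mu=0$.

A rule $R$ is a family of measurable rejection probabilities $R_b:\mathcal S\times\mathbb R^k\to[0,1]$. We omit $b$ when $a$ is finite. Except in Section V and Appendix C, all NLP rules have *guaranteed level* $\alpha$, meaning $E_0R_b(s,Y)\le\alpha$ for all $b,s$. The missed-detection probability is
$$p_{\rm MD}(R;\mu)=E_0[(1-R_b(S,Y))L_\mu(S+Y)],\qquad L_\mu(t)=e^{\mu\cdot t-\frac12\mu\cdot(I+A)\mu}.$$

### C. Universal Minimax Optimality

*Definition 1:* Let
$$\beta(R,d)=\sup_{\|\mu\|\ge d}p_{\rm MD}(R;\mu),\qquad V_a(d)=\inf_R\beta(R,d).$$
A rule is *minimax at $d$* if $\beta(R,d)=V_a(d)$. It is *UMM* if it is minimax at every $d>0$.

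Comparison with the LRT and with the $\chi^2$ test that ignores the training gives
$$0<Q(d-z)\le V_a(d)<1-\alpha,\qquad \lim_{d\to\infty}V_a(d)=0.\tag{2}$$

For $0<\lambda<1$, define the smoothed rule
$$R_b^{[\lambda]}(s,y)=E_0R_b\big(\lambda s+\sqrt{1-\lambda^2}\,S,\ \lambda y+\sqrt{1-\lambda^2}\,Y\big).\tag{3}$$
It is Lipschitz in $(s,y)$ and has guaranteed level $\alpha$. It lies strictly between $0$ and $1$ unless $R_b$ is a.e. $0$ or a.e. $1$. For finite $a$, its error probabilities at $\mu$ are those of $R$ at $\lambda\mu$.

## III. UNIVERSAL MINIMAX FOR THE NORMAL LOCATION PROBLEM

### A. Minimax Performance

A *prior at $d$* is a probability measure $\pi$ on $\{\|\mu\|\ge d\}$ under which $b$ is constant. The function $F_\pi=\int L_\mu\,d\pi$ is positive, convex, real-analytic and nonconstant. Hence there is a unique $c_\pi(s)$ with $P_0(F_\pi(s+Y)>c_\pi(s))=\alpha$, and it is continuous in $s$. Put
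$$R^\pi(s,y)=1_{\{F_\pi(s+y)>c_\pi(s)\}},\qquad B(\pi)=E_0[(1-R^\pi)F_\pi(S+Y)].$$
Apply the Neyman–Pearson lemma for each $s$. It shows that $B(\pi)=\min_R\int p_{\rm MD}(R;\mu)\,d\pi$, and that every minimizer has $R_b=R^\pi$ a.e.

*Proposition 1:* For every $a$ and $d>0$, a minimax rule exists and
$$V_a(d)=\sup\{B(\pi):\pi\text{ is a prior at }d\}.\tag{4}$$
If $a$ is finite, the following also hold.

1. The supremum is attained by a prior $\pi$ that is symmetric under $\mu\mapsto-\mu$ and whose support spans $\mathbb R^k$.
2. $R^\pi$ is the a.e. unique minimax rule, and $p_{\rm MD}(R^\pi;\cdot)=V_a(d)$ on the support of $\pi$.
3. $V_a$ is strictly decreasing.

### B. Existence of a Universal Rule

*Theorem 1:* For every $\alpha\in(0,1)$ and $a\in[0,\infty]^k$, a UMM rule exists if and only if $a$ is flat. If $a$ is finite and not flat, each rule is minimax at no more than countably many $d$.

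For finite $a$, define the spherical rule
$$R^\circ(s,y)=1_{\{\|s+y\|>q(\|s\|)\}},\qquad q(r)^2=Q^{-1}_{(k),r^2}(\alpha).$$
The theorem rests on four lemmas. They are proven in Appendix A, together with Proposition 1.

*Lemma 1:* Let $a$ be finite. Let $\pi_1,\pi_2$ be symmetric priors on spheres $\|\mu\|=d_i$ with $d_1\ne d_2$, each with support spanning $\mathbb R^k$. Suppose that the events $\{F_{\pi_i}(S+Y)>c_i(S)\}$, $i=1,2$, coincide $P_0$-a.s., where $c_1$ is continuous and unbounded above on $\mathcal S$. Then $F_{\pi_i}(t)$ is proportional to $\psi(d_i\|t\|)$, and the support of $\pi_i$ is the whole sphere.

*Lemma 2:* If $a$ is finite and not flat, then $p_{\rm MD}(R^\circ;\cdot)$ is nonconstant on every sphere $\|\mu\|=d>0$.

*Lemma 3:* If $a$ has both a zero entry and an infinite entry, there is no UMM rule.

*Lemma 4:* Suppose that all $a_i$ are positive, some finite and some infinite. Let $\kappa_0=\frac12\sum_i1/a_i$. Then for every rule $R$,
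$$\limsup_{d\to\infty}\frac{V_a(d)}{Q(d-z)}<e^{\kappa_0}\le\limsup_{\|\mu\|\to\infty}\frac{p_{\rm MD}(R;\mu)}{Q(\|\mu\|-z)}.$$

*Proof of Theorem 1:* If all entries are infinite, the LRT is UMM and $V_a(d)=Q(d-z)$.

The flat finite case is due to [1], and we recall the argument. We have $R^\circ=R^\pi$ for the uniform prior on any sphere, and $p_{\rm MD}(R^\circ;\mu)$ depends only on $\|\mu\|$. Comparing $R^\circ$ with its smoothing (3) under this prior gives $p_{\rm MD}(R^\circ;\mu)\le p_{\rm MD}(R^\circ;\lambda\mu)$. So $R^\circ$ is UMM.

Now let $a$ be finite and not flat, and suppose $R$ is minimax on an uncountable set $\mathcal D$. All but countably many points of $\mathcal D$ are limits of strictly decreasing sequences in $\mathcal D$. Choose two such points $d_1,d_2$, with priors $\pi_1,\pi_2$ from Proposition 1. If $\|\mu\|>d_i$, take $d'\in\mathcal D\cap(d_i,\|\mu\|]$. Then
$$p_{\rm MD}(R;\mu)\le V_a(d')<V_a(d_i).$$
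Hence $\pi_i$ lies on the sphere of radius $d_i$.

By uniqueness, $R=R^{\pi_1}=R^{\pi_2}$ a.e. Also, $c_{\pi_1}$ is unbounded, because $\mathcal S\neq\{0\}$ and $F_{\pi_1}(t)\to\infty$ as $\|t\|\to\infty$. Lemma 1 shows that $R=R^\circ$ and that $\pi_1$ has full support on its sphere. Then $p_{\rm MD}(R^\circ;\cdot)$ is constant on that sphere, contradicting Lemma 2.

The remaining spectra are covered by Lemmas 3 and 4, since a UMM rule satisfies $p_{\rm MD}(R;\mu)\le V_a(\|\mu\|)$. ∎

We do not know whether "countably many" can be replaced by "one".

## IV. AUMM PERFORMANCE OF LAN MODELS

### A. Background

Let the test sequence $\mathbf Y$ follow a model that is LAN at an interior point $\theta_0$, with norming matrices $r_n$ and positive definite information matrix $J$. We use the local parameter
$$\mu=\Gamma_n(\theta-\theta_0),\qquad \Gamma_n=O_nJ^{1/2}r_n,$$
where $J^{1/2}$ is symmetric. The orthogonal matrices $O_n$ are ours to choose, and they do not affect $\|\mu\|$. LAN means that there are statistics $Z_n$ such that, under $\Pi_0^{(n)}$ and for every $\mu_n\to\mu$,
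$$Z_n\rightsquigarrow\mathcal N_k(0,I),\qquad \log\frac{d\Pi^{(n)}_{\mu_n}}{d\Pi^{(n)}_0}=\mu\cdot Z_n-\tfrac12\|\mu\|^2+o_p(1).$$
The training sequence $\mathbf X\sim\tilde\Pi^{(n)}_\mu$ is independent of $\mathbf Y$.

*Definition 2:* The training has *spectrum $a$* if, for some choice of $O_n$, there are statistics $S_n,\hat b_n$ of $\mathbf X$ with the following properties.

(i) If $\mu_n\to\mu=v+b$, then $S_n\rightsquigarrow\mathcal N_k(A\mu,A)$ and $\hat b_n\to b$ in probability under $\tilde\Pi^{(n)}_{\mu_n}$.

(ii) For each fixed $\mu=v+b$, under $\tilde\Pi_b^{(n)}$,
$$\log\frac{d\tilde\Pi^{(n)}_\mu}{d\tilde\Pi^{(n)}_b}=v\cdot S_n-\tfrac12v\cdot Av+o_p(1).$$

By projecting, we may take $S_n\in\mathcal S$.

To see when this applies, let the training model be LAN at $\theta_0$ with norming $\tilde r_n$, information $\tilde J$ and central sequence $\tilde u_n$. In [1], $\tilde r_n=r_{n_X}$ and $\tilde J=J$. Choose $O_n$ to diagonalize
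$$A_n=(\tilde r_n\Gamma_n^{-1})^t\,\tilde J\,(\tilde r_n\Gamma_n^{-1}).$$
Suppose that the eigenvalues converge to $a\in[0,\infty]^k$, as they always do along a subsequence.

- If $\tilde r_nr_n^{-1}$ is bounded, Definition 2 holds automatically with $S_n=(\tilde r_n\Gamma_n^{-1})^t\tilde u_n$. Indeed, along any subsequence on which $\tilde r_n\Gamma_n^{-1}$ converges, (ii) is LAN and (i) is Le Cam's third lemma. This case contains (1).
- If all $a_i$ are infinite, the definition only asks for a consistent estimator of $\mu$ from $\mathbf X$. The estimators assumed in [1] provide one.
- If some but not all $a_i$ are infinite, the definition is an additional regularity assumption, since LAN at $\theta_0$ does not describe $\tilde\Pi_b^{(n)}$. It holds in Gaussian linear models normed by their exact information. There $S_n$ is the score in the finite coordinates and $\hat b_n$ is the least-squares estimate of the others.

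A sequence of rules $R^{(n)}$ has *guaranteed asymptotic level* $\alpha$ if
$$\limsup_n\sup_{\boldsymbol x}p^{(n)}_{\rm FA}(R^{(n)}\mid\boldsymbol x)\le\alpha,$$
where the false-alarm probability is conditional on $\mathbf X=\boldsymbol x$. Our lower bound needs only that its excess over $\alpha$ vanish in probability under each $\tilde\Pi_b^{(n)}$. The results therefore hold under that weaker requirement as well.

Using the minimax sets of [1, Lemma 2], put
$$\beta_\infty(\{R^{(n)}\},d)=\sup_{\{\mu_n\}:\ \liminf\|\mu_n\|\ge d}\ \limsup_{n}\,p^{(n)}_{\rm MD}(R^{(n)};\mu_n).$$
Unbounded sequences of alternatives are included. A sequence of level $\alpha$ is *AUMM* if it minimizes $\beta_\infty$ among such sequences for all $d>0$.

*Definition 3:* The problem is *testable* if for every $\varepsilon\in(0,1)$ there are $M>0$ and rules $\chi_n$ of guaranteed asymptotic level $\varepsilon$ with $\beta_\infty(\{\chi_n\},M)\le\varepsilon$.

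A uniformly $r_n$-consistent estimator implies testability: reject when the estimate of $\mu$ is large.

### B. Main Result

*Theorem 2:* Let the test model be LAN at $\theta_0$ with positive definite information, and let the training have spectrum $a\in[0,\infty]^k$.

1. Every sequence of guaranteed asymptotic level $\alpha$ satisfies $\beta_\infty(\{R^{(n)}\},d)\ge V_a(d)$ for all $d>0$, with $V_a$ given by (4).
2. This bound is attainable for each pair $(\alpha,d)$ if and only if the problem is testable.
3. For a testable problem and any $\alpha\in(0,1)$, an AUMM rule exists if and only if $a_1=\dots=a_k$.
4. If $a$ is finite and not flat, each sequence attains the bound at no more than countably many $d$.

Under (1), $V_a$ is the performance of $R^\circ$, so we recover the AUMM performance of [1, Theorem 2]. We use two lemmas, proven in Appendix B.

*Lemma 5 (Achievability):* Let the problem be testable. Let $R$ be any NLP rule, taken to be the LRT if all $a_i$ are infinite. Then some sequence of guaranteed asymptotic level $\alpha$ satisfies $\beta_\infty(\{R^{(n)}\},d)\le\beta(R,d)$ for all $d>0$.

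*Lemma 6 (Lower bound):* For every sequence of guaranteed asymptotic level $\alpha$ there is an NLP rule $R$ with $\beta(R,d)\le\beta_\infty(\{R^{(n)}\},d)$ for all $d>0$.

*Proof of Theorem 2:* Lemma 6 gives part 1. Lemma 5 and Proposition 1 give the "if" of part 2. For the "only if", take $\alpha=\varepsilon$ and $d$ large, and use (2). In both lemmas a single rule serves all $d$, so parts 3 and 4 follow from Theorem 1. ∎

### C. Examples

*Example 1:* Consider the linear trend $Y_j=\theta^{(1)}+\theta^{(2)}j+\varepsilon_j$ with standard normal noise, and let $n_X/n\to\tau$. Least squares shows that the problem is testable. For finite $\tau$, the spectrum consists of the eigenvalues of
$$\begin{bmatrix}1&1/2\\1/2&1/3\end{bmatrix}^{-1}\begin{bmatrix}\tau&\tau^2/2\\\tau^2/2&\tau^3/3\end{bmatrix}.$$
The trace is $4\tau-6\tau^2+4\tau^3$ and the determinant is $\tau^4$. Hence $(\sqrt{a_1}-\sqrt{a_2})^2=4\tau(1-\tau)^2$. For $\tau=\infty$ both eigenvalues are infinite. An AUMM rule therefore exists exactly when $\tau\in\{0,1,\infty\}$, which settles [1, Example 7].

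*Example 2:* Consider i.i.d. samples on a finite alphabet, with a strictly positive null distribution $p_0$ and $n_X/n\to\rho\in(0,\infty)$. Let the training samples be seen through a known memoryless channel, which maps the input law $p$ to $\tilde p$. The two information forms are $\chi^2$ divergences. So an AUMM rule exists exactly when $\chi^2(\tilde p\|\tilde p_0)/\chi^2(p\|p_0)$ is the same for all $p\ne p_0$. An erasure channel preserves universality, whereas merging two of three letters destroys it.

*Example 3:* Poisson samples with mean $\theta\in(0,\infty)$ admit no uniformly $\sqrt n$-consistent estimator, because the laws at $\theta$ and $\theta+M/\sqrt n$ merge as $\theta\to\infty$. Thresholding $\sqrt n|\bar Y-\theta_0|$ shows that the problem is testable, so Theorem 2 applies.

## V. DISCUSSION: AVERAGE SIGNIFICANCE LEVEL

In the NLP with finite spectrum, say that $R$ has *average level* $\alpha$ if
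$$p_{\rm FA}(R;\mu)=E_0\big[R(S,Y)e^{\mu\cdot S-\frac12\mu\cdot A\mu}\big]\le\alpha\quad\text{for all }\mu.$$
Define UMM rules within this class as in Definition 1.

*Theorem 3:* For finite $a$ and any $\alpha\in(0,1)$, a UMM rule with average level $\alpha$ exists if and only if $a=0$.

The proof is in Appendix C. In [1, Section VI-D], the competitors at $d$ must meet the level only on $\|\mu\|\ge d$. A rule that is universal in that sense meets the level for all $\mu$ and is universal in our sense too. Theorem 3 thus covers that formulation, and shows that the guaranteed level cannot be relaxed to an average one even for a flat spectrum.

## APPENDIX A: PROOFS FOR SECTION III

### A. Proof of Proposition 1

For fixed $b$, the rules $R_b$ form a convex, weak\* compact subset of $L^\infty(P_0)$. Each $p_{\rm MD}(\cdot;v+b)$ is continuous and affine on it. Apply the minimax theorem with finitely supported priors, and take the supremum over $b$. This gives (4) and a minimax rule.

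Let $a$ be finite. Since $B$ is concave and invariant under reflection, there are symmetric $\pi_j$ with $B(\pi_j)\to V_a(d)$. Let $\pi$ be a vague subsequential limit. For any rule $R$ and $0<\varepsilon<1$, put
$$R'=\max\{(1-\varepsilon)R,\,1_{\{\|y\|>M\}}\},\qquad P_0(\|Y\|>M)=\varepsilon\alpha.$$
This rule has level $\alpha$. Its missed-detection probability is continuous, vanishes at infinity, and exceeds that of $R$ by at most $\varepsilon$. Passing to the limit in $B(\pi_j)\le\int p_{\rm MD}(R';\mu)\,d\pi_j$ and letting $\varepsilon\to0$ gives
$$V_a(d)\le\int p_{\rm MD}(R;\mu)\,d\pi\quad\text{for every }R.$$

Take $R$ minimax. Since $V_a(d)>0$, $\pi$ has mass one and $p_{\rm MD}(R;\cdot)=V_a(d)$ on its support. Also, $R$ minimizes the integral, so $R=R^\pi$ a.e. If a vector $\mu$ of norm $d$ were orthogonal to the support, then $p_{\rm MD}(R^\pi;\mu)=1-\alpha$, contrary to (2).

Finally, for $d'>d$ we have $\beta(R^{[d/d']},d')=V_a(d)$. This rule lies strictly between $0$ and $1$, so it is not the minimax rule at $d'$. Hence $V_a(d')<V_a(d)$. ∎

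### B. Proof of Lemma 1

The function $F_i=F_{\pi_i}$ is the Laplace transform of a symmetric measure with the same support as $\pi_i$. It is therefore even, has positive definite Hessian, tends to infinity, and has $0$ as its only critical point. Its Laplacian satisfies
$$\nabla^2F_i=d_i^2F_i.$$
By uniqueness of Laplace transforms, it suffices to show that both functions are radial. This is clear for $k=1$, so let $k\ge2$.

For almost every $s$ with $c_1(s)>F_1(0)$, the closed convex sets $\{F_i\le c_i(s)\}$ have positive volume and agree up to a null set. Hence they are equal. The corresponding values $c_1(s)$ are dense in a half-line. So $\nabla F_1$ and $\nabla F_2$ are parallel on an open set, and by analyticity everywhere.

The level surfaces of $F_1$ are connected, so $F_2=g(F_1)$ with $g$ analytic on $(F_1(0),\infty)$. Taking Laplacians,
$$g''(F_1)\|\nabla F_1\|^2=d_2^2\,g(F_1)-d_1^2F_1\,g'(F_1).$$
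If $g$ were affine, this identity and $d_1\ne d_2$ would force $g=0$. Thus $g''$ has isolated zeros. By the identity and continuity, $\|\nabla F_1\|$ is constant on each level surface.

It follows that $(\operatorname{Hess}F_1)\nabla F_1=\frac12\nabla\|\nabla F_1\|^2$ is parallel to $\nabla F_1$. The trajectories of $\dot t=-\nabla F_1(t)$ are therefore straight. They all converge to $0$, so $\nabla F_1(t)$ is parallel to $t$. Hence $F_1$ is radial, and so is $F_2$. ∎

### C. Proof of Lemma 2

Order the coordinates so that $a_1>a_2\ge0$. With $T=S+Y$, write
$$S_1+iS_2=re^{i\omega},\qquad T_1+iT_2=\tau e^{i\gamma}.$$
Let $U=(S',Y')$ collect the remaining coordinates, which are independent of the first two. The acceptance event $\mathcal A$ of $R^\circ$ depends only on $(r,\tau,U)$. The triangle inequality gives $q(x)\le x+q(0)$, so
$$\mathcal A\subseteq\{\tau\le r+\|S'\|+q(0)\}.\tag{5}$$

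Suppose $p_{\rm MD}(R^\circ;\cdot)$ equals a constant $p$ on the sphere of radius $d$. Then $p>0$, and
$$E_0[(1_{\mathcal A}-p)e^{d\tau\cos(\gamma-\vartheta)}]=0\quad\text{for all }\vartheta.$$
Taking Fourier coefficients gives
$$E_0[(1_{\mathcal A}-p)\,\mathcal I_\ell(d\tau)\cos\ell\gamma]=0,\tag{6}$$
where $\mathcal I_\ell$ is the modified Bessel function. We take $\ell$ even.

Given $(r,\omega)$, the density of $(\tau,\gamma)$ is $(2\pi)^{-1}\tau e^{-(r^2+\tau^2)/2+r\tau\cos(\gamma-\omega)}$. Integrating $\cos\ell\gamma$ against it over $\gamma$ gives $\tau e^{-(r^2+\tau^2)/2}\mathcal I_\ell(r\tau)\cos\ell\omega$. Moreover,
$$w_\ell(r):=E_0[\cos\ell\omega\mid r]=\frac{\mathcal I_{\ell/2}(cr^2)}{\mathcal I_0(cr^2)}>0,\qquad c=\tfrac14(a_2^{-1}-a_1^{-1}),$$
with $w_\ell=1$ if $a_2=0$.

So (6) says that $P_\ell(\mathcal A)=p$ for the following *probability* measure $P_\ell$. The variable $U$ keeps its law and is independent of $(r,\tau)$, whose law is proportional to
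$$w_\ell(r)\,\mathcal I_\ell(d\tau)\,\mathcal I_\ell(r\tau)\,\tau e^{-(r^2+\tau^2)/2}\,d\tau\,P_0(dr).$$
We show that $P_\ell(\mathcal A)\to0$.

By Weber's integral
$$\int_0^\infty\mathcal I_\ell(d\tau)\mathcal I_\ell(r\tau)\,\tau e^{-\tau^2/2}d\tau=e^{(d^2+r^2)/2}\mathcal I_\ell(dr),$$
the marginal law of $r$ is proportional to $w_\ell(r)\mathcal I_\ell(dr)P_0(dr)$. The power series shows that $\ell!(2/x)^\ell\mathcal I_\ell(x)$ is increasing and lies in $[1,e^x]$. Also,
$$E_0[w_\ell(r)r^\ell]=E_0(S_1+iS_2)^\ell=(a_1-a_2)^{\ell/2}(\ell-1)!!.$$
Therefore, by Cauchy–Schwarz and the Gaussian tail of $r$,
$$P_\ell(r>\ell^{2/3})\le\frac{E_0[r^\ell e^{dr}1_{\{r>\ell^{2/3}\}}]}{(a_1-a_2)^{\ell/2}}\le e^{O(\ell\log\ell)-\delta\ell^{4/3}}\to0.$$

Given $r$, the density of $\tau$ is an increasing function times $\tau^{\ell+1}\mathcal I_\ell(r\tau)e^{-\tau^2/2}$. The latter is proportional to a noncentral $\chi$ density with $2\ell+2$ degrees of freedom. Hence $\tau^2$ stochastically dominates $(r+N)^2+\chi^2_{2\ell+1}$, with $N$ an independent standard normal variable.

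Uniformly in $r\le\ell^{2/3}$, we thus have $\tau^2\ge r^2+\ell$ with probability tending to one. In that case $\tau-r\ge\ell^{1/3}/3$. By (5), $p=P_\ell(\mathcal A)\to0$, a contradiction. ∎

### D. Proof of Lemma 3

Write $\mu=(\mu',\mu'')$ and $Y=(Y',Y'')$, where a single prime marks the coordinates with $a_i=0$. The training provides $X=\mu''+W$, with $W$ centered Gaussian. Define $t_0$ by $P_0(\|Y'\|>t_0)=\alpha$. We first show that for every $t>t_0$,
$$V_a(d)\le e^{-d^2/2+dt+o(d)}.\tag{7}$$

Choose $M$ with $P_0(\|Y'\|>t)+P_0(\|Y\|>M)\le\alpha$. Put $w=X/\max\{d,\|X\|\}$, and accept when
$$\|Y\|\le M\quad\text{and}\quad\sqrt{1-\|w\|^2}\,\|Y'\|+w\cdot Y''\le t.$$
Under $\mathcal H_0$ and given $w$, the last statistic has the law of
$$\big(\sqrt{1-\|w\|^2}\,Y'+\|w\|Y^*\big)\cdot Y'/\|Y'\|,$$
where $Y^*$ is an independent copy of $Y'$. It is therefore stochastically dominated by $\|Y'\|$, and the rule has guaranteed level $\alpha$.

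If $d\le\|\mu\|\le d+d^{2/3}$ and $\|W\|\le d^{2/3}$, then uniformly $\mu''=dw+o(d)$ and $\|\mu'\|=d\sqrt{1-\|w\|^2}+o(d)$. On the acceptance region, the likelihood ratio $e^{\mu\cdot Y-\|\mu\|^2/2}$ is then bounded by the right side of (7). In all cases it is at most $e^{M\|\mu\|-\|\mu\|^2/2}$ there. Since $W$ is independent of $Y$, larger values of $\|\mu\|$ or $\|W\|$ contribute at most $e^{-d^2/2-\delta d^{4/3}}$ for large $d$. This proves (7).

Now let $R$ be UMM. Fix $b\ne0$ and a unit vector $u$ in the untrained coordinates. Then
$$E_0\big[(1-R_b)e^{mu\cdot Y+b\cdot Y-(m^2+\|b\|^2)/2}\big]=p_{\rm MD}(R;mu+b)\le V_a(m).$$
Letting $m\to\infty$ and using (7) shows that $R_b=1$ a.e. on $\{u\cdot Y>t_0\}$. A countable dense set of $u$ gives $R_b=1$ a.e. on $\{\|Y'\|>t_0\}$. This event has probability $\alpha$, so $R_b=0$ a.e. outside it. Hence $p_{\rm MD}(R;b)=1-\alpha>V_a(\|b\|)$, a contradiction. ∎

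### E. Proof of Lemma 4

Here the training is equivalent to $X\sim\mathcal N_k(\mu,C)$ with $C=\operatorname{diag}(1/a_i)$, and $\mathcal S$ is the range of $C$. We use
$$Q(\Delta-z)\sim\varphi(z)\Delta^{-1}e^{\Delta z-\Delta^2/2},\qquad\Delta\to\infty.\tag{8}$$

*1) The lower bound for a single rule.* Let $u$ be a coordinate vector with $a_i=\infty$. Take $\mu=du+v$, where $v\in\mathcal S$ has a compactly supported prior $\varpi$. The joint law of $(v,S)$ does not depend on $d$. Put
$$g(s,y)=\log E[e^{v\cdot y}\mid S=s],\qquad\bar g(s)=E_0g(s,Y),\qquad\zeta=u\cdot Y.$$
Then $|g(s,y)|\le K\|y\|$, and $g(s,Y)$ does not involve $\zeta$. Since $\|\mu\|=d+O(1/d)$, (8) gives
$$\int\frac{p_{\rm MD}(R;\mu)}{Q(\|\mu\|-z)}\,d\varpi=(1+o(1))\frac d{\varphi(z)}E\big[(1-R_{du})e^{d(\zeta-z)+g(S,Y)}\big],\tag{9}$$
where $S$ has its mixture law and $Y$ is an independent standard normal vector.

Fix $s$, let $h=d(\zeta-z)+g-\bar g$, and let $\mathcal E$ be an independent unit exponential variable. We have $(1-R_{du})e^h+R_{du}\ge\min\{e^h,1\}=P(\mathcal E>-h\mid Y)$. So, uniformly in $s$,
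$$E_0[(1-R_{du}(s,Y))e^h]\ge E\,Q\Big(z-\frac{\mathcal E+g-\bar g}d\Big)-\alpha=\frac{\varphi(z)}d+O(d^{-2}).$$
Hence the lower limit of (9) is at least $Ee^{\bar g(S)}$.

Let $\varpi$ be the centered Gaussian of variance $\sigma^2$ on $\mathcal S$, conditioned on a ball whose radius tends to infinity. The function $\frac12[g(s,y)+g(s,-y)]$ is nonnegative and has mean $\bar g(s)$. It converges pointwise to $\frac12\sum_iy_i^2/(a_i+\sigma^{-2})$, and the density of $S$ also converges. By Fatou's lemma,
$$\liminf Ee^{\bar g(S)}\ge\exp\Big(\tfrac12\sum_i(a_i+\sigma^{-2})^{-1}\Big).$$
Letting $\sigma\to\infty$ proves the second inequality of the lemma.

*2) A family of rules.* Let $\xi:\mathbb R^k\to\mathbb R^k$ be $1$-Lipschitz with $\|\xi\|\le1$. All estimates in this step are uniform in $\xi$ and in directions. Write $\hat x=x/\|x\|$, taking any unit vector at $x=0$. Let $R^\xi$ reject when $x\cdot y+G_x(y)>c(x)$, where
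$$G_x(y)=\tfrac12(y-z\hat x)\cdot C(y-z\hat x)-\xi(x)\cdot(y-z\hat x)$$
and $c(x)$ is the threshold giving conditional level $\alpha$. For a unit vector $u$, put $\kappa(u)=\kappa_0-\frac12u\cdot Cu$.

To expand $c(x)$, write $Y=\zeta\hat x+\eta$ with $\eta\perp\hat x$, and let $r=\|x\|\to\infty$. The event $\|Y\|>\log r$ has probability $o(1/r)$. Outside it, for bounded $\gamma$, the term $G_x$ affects the comparison with $zr+\gamma$ only when $\zeta=z+O(r^{-1}\log^2r)$. There $G_x(Y)=G_x(z\hat x+\eta)+o(1)$. Since $EG_x(z\hat x+\eta)=\kappa(\hat x)$, integrating over $\zeta$ gives
$$P_0\big(x\cdot Y+G_x(Y)>zr+\gamma\big)=\alpha-\varphi(z)\frac{\gamma-\kappa(\hat x)}r+o(1/r).$$
Thus
$$c(x)=z\|x\|+\kappa(\hat x)+o(1),\tag{10}$$
and $c(x)-z\|x\|$ is bounded on $\mathbb R^k$.

Now let $\mu=\Delta u$ with $\|u\|=1$ and $\Delta\to\infty$. Take independent $Y\sim\mathcal N_k(0,I)$ and $W\sim\mathcal N_k(0,C)$. We change measure in $Y$, and use the identity $Ef(W)=E[f(W-Cy)e^{W\cdot y-y\cdot Cy/2}]$. This gives
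$$p_{\rm MD}(R^\xi;\mu)=e^{\Delta z-\Delta^2/2}E[e^D1_{\{D\le\Xi\}}],$$
where, with $X=\mu+W-CY$,
$$\begin{aligned}D&=\mu\cdot Y+W\cdot Y-\tfrac12Y\cdot CY-\Delta z,\\ \Xi&=c(X)-\Delta z+z\hat X\cdot CY-\tfrac12z^2\hat X\cdot C\hat X+\xi(X)\cdot(Y-z\hat X).\end{aligned}$$

We have $|\Xi|\le K(1+\|W\|+\|Y\|)$. So the events $\|W\|+\|Y\|>\log\Delta$ and $|D|>\log^2\Delta$ contribute $o(1/\Delta)$ to the expectation. Outside them, write $Y=\zeta u+\eta$ with $\eta\perp u$. Then $\zeta=z+O(\Delta^{-1}\log^2\Delta)$ and $\partial D/\partial\zeta=\Delta(1+o(1))$. By (10) and $\|X\|=\Delta+u\cdot(W-CY)+o(1)$, we also have $\Xi=\Xi_0+o(1)$, where
$$\Xi_0=\kappa(u)+zu\cdot W-\tfrac12z^2u\cdot Cu+\xi(\mu+W-zCu-C\eta)\cdot\eta.$$

Changing variables from $\zeta$ to $D$ bounds the expectation by $\varphi(z)\Delta^{-1}(Ee^{\Xi_0}+o(1))$. Apply the identity for $W$ once more, with $y=zu$, and use (8):
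$$\frac{p_{\rm MD}(R^\xi;\mu)}{Q(\Delta-z)}\le e^{\kappa(u)}\,E\exp\big(\xi(\mu+W-C\eta)\cdot\eta\big)+o(1).\tag{11}$$

*3) The gain from knowing $d$.* Given $d$ and $b$, let $m=\sqrt{(d^2-\|b\|^2)_+}$, so that the alternatives are those with $\|v\|\ge m$. Let $x_{\mathcal S}$ denote the projection of $x$ onto $\mathcal S$. For small $\varepsilon>0$, take $\xi=\varepsilon\xi_0$, where
$$\xi_0(x)=\min\{(\|x_{\mathcal S}\|-m)_+,1\}\,\frac{x_{\mathcal S}}{\|x_{\mathcal S}\|}.$$
The Jacobian $\xi_0'$ is symmetric with eigenvalues in $[0,1]$. It has the eigenvalue $1$ on the shell $m<\|x_{\mathcal S}\|<m+1$.

Suppose $m\le\|v\|\le m+1$. Gaussian integration by parts gives
$$E[\xi_0(\mu+W-CY)\cdot Y]=-E\operatorname{tr}\big(C\xi_0'(\mu+W-CY)\big)\le-\delta.$$
Here $\delta$ does not depend on $m$ or $v$. Indeed, within $\mathcal S$ the shell contains a ball of radius $1/2$ centered within $1/2$ of $v$, and $W-CY$ is a fixed nondegenerate Gaussian on $\mathcal S$.

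Replacing $Y$ by $\eta=Y-\zeta u$ changes the left side by at most $K\|u_{\mathcal S}\|$. Also, $\kappa(u)\le\kappa_0-\delta\|u_{\mathcal S}\|^2$. So the logarithm of the main term in (11) is at most
$$\kappa_0-\delta\|u_{\mathcal S}\|^2+K\varepsilon\|u_{\mathcal S}\|-\delta\varepsilon+K\varepsilon^2\le\kappa_0-\delta\varepsilon+K'\varepsilon^2.$$

If instead $\|v\|>m+1$, then $\Delta^2\ge d^2+1$, so $Q(\Delta-z)\le(e^{-1/2}+o(1))Q(d-z)$. The main term in (11) is at most $e^{\kappa_0+K\varepsilon}$.

For a small fixed $\varepsilon$ and all large $d$, both cases bound $p_{\rm MD}(R^\xi;\mu)/Q(d-z)$ by a constant smaller than $e^{\kappa_0}$, uniformly over $\|\mu\|\ge d$. ∎

## APPENDIX B: PROOFS FOR SECTION IV

### A. Proof of Lemma 5

First, $\beta(R,\cdot)$ is left-continuous at every $d>0$. This is clear for the LRT. If some $a_i$ is finite, a point with $d-\varepsilon\le\|\mu\|<d$ can be moved to the sphere of radius $d$ by changing $v$ by at most $\sqrt{2d\varepsilon}$. The claim follows because $p_{\rm MD}(R;v+b)$ is Lipschitz in $v$, uniformly in $b$.

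Fix $\varepsilon$, and take $M,\chi_n$ from Definition 3. Choose finitely many points $b_i$ and continuous weights $w_i\ge0$, with $w_i$ supported within distance $\varepsilon$ of $b_i$. We require $\sum_iw_i\le1$, with equality on $\|b\|\le M$. Put
$$\tilde R(b,s,y)=\sum_iw_i(b)R^{[\lambda]}_{b_i}(s,y).$$
This rule is continuous, uniformly Lipschitz in $y$, and has guaranteed level $\alpha$.

Let $\|\mu\|\le M$ and $w_i(b)>0$. For $\lambda$ close enough to one, the laws of $(S,Y)$ under the alternatives $\lambda\mu$ and $v+b_i$ are within $2\varepsilon$ in total variation. Hence
$$p_{\rm MD}(\tilde R;\mu)\le\beta(R,\|\mu\|-\varepsilon)+2\varepsilon,\qquad\|\mu\|\le M.$$

Define $R^{(n)}=\max\{\tilde R(\hat b_n,S_n,Z_n),\chi_n\}$. Weak convergence of $Z_n$ is uniform over uniformly bounded, uniformly Lipschitz functions. So for large $n$ the conditional false-alarm probability is at most $\alpha+2\varepsilon$ for all $\boldsymbol x$.

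Under any alternatives $\mu_n\to\mu$, the triple $(\hat b_n,S_n,Z_n)$ converges in law to its NLP counterpart, by Definition 2(i) and Le Cam's third lemma. The missed-detection probability of $\tilde R(\hat b_n,S_n,Z_n)$ therefore converges uniformly on $\|\mu\|\le M$. Outside this ball, $\chi_n$ misses with probability at most $2\varepsilon$ for large $n$. So for large $n$ and all alternatives,
$$p^{(n)}_{\rm MD}(R^{(n)};\mu)\le\beta(R,\|\mu\|-\varepsilon)+3\varepsilon.$$
Let $\varepsilon=\varepsilon_n\to0$ slowly enough, and use left-continuity. ∎

### B. Proof of Lemma 6

Fix $b$. Under $\tilde\Pi_b^{(n)}\times\Pi_0^{(n)}$, pass to a subsequence along which $(S_n,Z_n,R^{(n)})\rightsquigarrow(S,Y,U)$. Then $(S,Y)\sim P_0$. Define $R_b=E[U\mid S,Y]$. For bounded continuous $f\ge0$,
$$E_0[f(S)R_b]=\lim E\big[f(S_n)\,p^{(n)}_{\rm FA}(R^{(n)}\mid\mathbf X)\big]\le\alpha E_0f(S).$$
After a change on a null set, $R_b$ thus has guaranteed level $\alpha$.

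For $\mu=v+b$, the likelihood ratio of $\tilde\Pi_\mu^{(n)}\times\Pi_\mu^{(n)}$ to $\tilde\Pi_b^{(n)}\times\Pi_0^{(n)}$ converges jointly to $L_\mu(S+Y)$. By Le Cam's third lemma, $p^{(n)}_{\rm MD}(R^{(n)};\mu)\to p_{\rm MD}(R;\mu)$ along the subsequence, for every $v$. Doing this for each $b$ gives one rule $R$ with
$$p_{\rm MD}(R;\mu)\le\limsup_np^{(n)}_{\rm MD}(R^{(n)};\mu)\quad\text{for all }\mu.$$
Take the supremum over $\|\mu\|\ge d$. ∎

## APPENDIX C: PROOF OF THEOREM 3

For $a=0$ the two notions of level coincide, and Theorem 1 applies. Let $a\ne0$, and suppose that $R$ is UMM with average level $\alpha$. Its value $\bar V(d)=\beta(R,d)$ satisfies $Q(d-z)\le\bar V(d)\le V_a(d)$. In particular, $p_{\rm MD}(R;\cdot)$ vanishes at infinity.

*1) Duality.* Fix $d$. For a finitely supported prior $\pi$ at $d$ and a finitely supported measure $\Lambda\ge0$ on $\mathcal S$, put
$$\mathcal L(R')=\int p_{\rm MD}(R';\mu)\,d\pi+\int(p_{\rm FA}(R';\mu)-\alpha)\,d\Lambda,\qquad G_\Lambda(s)=\int e^{\mu\cdot s-\frac12\mu\cdot A\mu}d\Lambda.$$
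Apply the minimax theorem over all $0\le R'\le1$, and symmetrize. We obtain symmetric $\pi_j,\Lambda_j$ with $\min\mathcal L\ge\bar V(d)-1/j$. Taking $R'=0$ shows that $\Lambda_j$ has mass at most $2/\alpha$.

Write $F_j=F_{\pi_j}(S+Y)$ and $G_j=G_{\Lambda_j}(S)$. For any $R'$ that is minimax at $d$, the difference $\bar V(d)-\min\mathcal L$ equals
$$\int(\bar V(d)-p_{\rm MD}(R';\mu))\,d\pi_j+\int(\alpha-p_{\rm FA}(R';\mu))\,d\Lambda_j+E_0\big[R'(G_j-F_j)_++(1-R')(F_j-G_j)_+\big].$$
The three terms are nonnegative, so each tends to zero. With $R'=R$, the first shows that the $\pi_j$ are tight.

Pass to a weak limit $\pi$ and a vague limit $\Lambda$. The functions $F_{\pi_j}$ and $G_{\Lambda_j}$ converge pointwise. By Fatou's lemma, every minimax rule at $d$ equals $1_{\{F_\pi(s+y)>G_\Lambda(s)\}}$ a.e. Moreover,
$$p_{\rm MD}(R;\cdot)=\bar V(d)\ \text{ on }\operatorname{supp}\pi,\qquad p_{\rm FA}(R;\cdot)=\alpha\ \text{ on }\operatorname{supp}\Lambda.\tag{12}$$

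*2) The acceptance regions are balls.* Smoothing preserves average level. As in Proposition 1, $\bar V$ is therefore strictly decreasing, and $\pi$ lies on the sphere of radius $d$. Its support spans $\mathbb R^k$, since a vector $\mu$ of norm $d$ orthogonal to it would have $p_{\rm MD}(R;\mu)=1-p_{\rm FA}(R;\mu)\ge1-\alpha$.

If $G_\Lambda$ were constant, acceptance would confine $S+Y$ to a bounded set, and $p_{\rm FA}$ would tend to one at infinity in $\mathcal S$. So the convex function $G_\Lambda$ is unbounded above. By Lemma 1, for every $d$,
$$R=1_{\{\psi(d\|s+y\|)>H_d(s)\}}\ \text{ a.e.},\qquad H_d(s)=\int e^{\mu\cdot s}\lambda_d(d\mu).$$
Here $\lambda_d$ is a finite symmetric measure with the same support as the corresponding $\Lambda$. The acceptance radius $h(s)\ge0$ cannot depend on $d$. By continuity,
$$\max\{H_d(s),1\}=\psi(d\,h(s))\quad\text{for all }s\in\mathcal S,\ d>0.\tag{13}$$

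*3) The squared radius is quadratic.* We claim that $\lambda_1$ has bounded support. Otherwise, take support points $\mu_j$ with $\|\mu_j\|\to\infty$ and $\mu_j/\|\mu_j\|\to u\in\mathcal S$. Put $w=Au/\|Au\|$. Since $u\cdot w>0$, some $\mu_i$ has $\mu_i\cdot w>4$. The mass of the unit ball around $\mu_i$ gives $H_1(s)\ge\delta e^{2\|s\|}$ whenever $s/\|s\|$ is near $w$.

Under $\mu_j$, we have $\|S\|\to\infty$ and $S/\|S\|\to w$ in probability. Since $\psi(\|s+y\|)\le e^{\|s\|+\|y\|}$, it follows that $p_{\rm FA}(R;\mu_j)\to0$. This contradicts (12) and proves the claim.

By (13), $h(s)\le K(1+\|s\|)$, and hence $H_d(s)\le e^{Kd(1+\|s\|)}$. So $\lambda_d$ has mass at most $e^{Kd}$ and is supported in the ball of radius $Kd$. As $d\to0$, for each $s$,
$$2k(H_d(s)-1)/d^2=\gamma_d+s\cdot\Sigma_ds+O(d^2),$$
with scalars $\gamma_d$ and symmetric operators $\Sigma_d$ on $\mathcal S$.

By (13), the left side tends to $h(s)^2$ on the nonempty open set $\{h>0\}$. The coefficients therefore converge, say to $\gamma$ and $\Sigma$. Taking positive parts gives $h(s)^2=(\gamma+s\cdot\Sigma s)_+$ everywhere. Thus
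$$R=1_{\{\|s+y\|^2>\gamma+s\cdot\Sigma s\}}\ \text{ a.e.}$$

*4) Contradiction.* We have $w\cdot\Sigma w\ge1$ for every unit $w\in\mathcal S$, since otherwise $p_{\rm FA}\to1$ along $A\mu=rw$, $r\to\infty$. The convex hull of $\operatorname{supp}\lambda_d$ has support function
$$\lim_{r\to\infty}r^{-1}\log H_d(rs)=d\sqrt{s\cdot\Sigma s}.$$
It is therefore an ellipsoid in $\mathcal S$. Its boundary points are extreme, so they belong to $\operatorname{supp}\lambda_d$. As $d$ varies, these boundaries cover $\mathcal S\setminus\{0\}$. By (12), $p_{\rm FA}(R;\cdot)\equiv\alpha$. Completeness of the Gaussian location family and continuity now give
$$P_0(\|s+Y\|^2>\gamma+s\cdot\Sigma s)=\alpha\quad\text{for all }s\in\mathcal S.$$

For $s=rw$ and $r\to\infty$, the left side tends to $0$ if $w\cdot\Sigma w>1$, and to $1/2$ if $w\cdot\Sigma w=1$. Hence $\alpha=1/2$, and
$$Q_{(k),\lambda}(\gamma+\lambda)=\tfrac12\quad\text{for all }\lambda\ge0.$$
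At $\lambda=0$, this says that $\gamma$ is the median of $\chi^2_k$. Let $f_k$ be the $\chi^2_k$ density. Differentiating at $\lambda=0$ gives $f_{k+2}(\gamma)=f_k(\gamma)$, that is, $\gamma=k$. But the median of $\chi_k^2$ is strictly less than $k$ [17]. ∎
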